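\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\uu}{\underline u}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{A short proof of linear asymptotic stability for periodic waves of the generalized Korteweg--de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of two theorems of Audiard, Rodrigues and Sun on periodic waves of the generalized Korteweg--de Vries equations. According to the first, small waves are dispersively spectrally stable or spectrally unstable depending on the sign of the Benjamin--Feir index. According to the second, at any amplitude, dispersive spectral stability implies space-modulated linear stability in every Sobolev space and decay at rate $|t|^{-1/3}$. We obtain the index from one entry of a $2\times2$ Schur complement, and we conjugate the linearized group to an absolutely convergent sum of modulated Fourier multipliers.
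\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Outline}

Let $f$ be a smooth real function and let $\uu(x-ct)$ be a nonconstant periodic traveling wave of
\begin{equation}\label{gkdv}
\p_tu+\p_x(\p_x^2u+f(u))=0,\qquad x\in\R.
\end{equation}
This note deals with the linearized evolution of perturbations of such a wave on the whole line.

For cnoidal waves of the Korteweg--de Vries equation, Rodrigues \cite{Ro} proved boundedness and, under a nondegeneracy condition, dispersive decay, both in the space-modulated sense of \cite{JNRZ}. Audiard, Rodrigues and Sun \cite{ARS} extended this to every wave of \eqref{gkdv} satisfying a spectral condition. They also checked that condition for small waves with positive Benjamin--Feir index, strengthening the spectral results of \cite{HK}. Their spectral proof reduces the problem to a $3\times3$ matrix, in a basis obtained by differentiating the family of waves, and block-triangularizes it. The value of the index is taken from \cite{BMR}, and a direct computation is outlined. Their dynamical proof diagonalizes a system of differential equations to arbitrary order at high frequency, and then appeals to the analysis of \cite{Ro}. More recently, $3\times3$ reductions have been used to describe the spectrum near the origin for general dispersion relations \cite{MR,KD}, and nonlinear stability of cnoidal waves has been proved by an energy method \cite{BdR}.

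We prove both theorems of \cite{ARS} in full, without using any result from these works. Three observations shorten the argument.
\begin{enumerate}
\item After division by the Bloch derivative, the eigenvalue problem near the origin is symmetric, and only two Fourier modes are resonant for the two eigenvalues that may become unstable. Translation invariance factors the resulting $2\times2$ determinant, and the index is read from the off-diagonal entry.
\item The space-modulated norm of $u$ is equivalent to an ordinary norm of $Tu$, for an explicit operator $T$. After conjugation by $T$, the zero eigenvalue has three obvious adjoint eigenfunctions, hence no Jordan block. The family of neighboring waves is never needed.
\item At high frequency, eigenfunctions are plane waves up to an error $O(|n|^{-1})$ on the $n$-th band. This is enough, because that band disperses at rate $|nt|^{-1/2}$ and $\sum|n|^{-3/2}<\infty$.
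\end{enumerate}

Several ingredients come from earlier work. The combination of the Bloch transform with van der Corput's lemma is the strategy of \cite{Ro}. Gershgorin discs were used with spectral symmetry for \eqref{gkdv} by Bronski, Hur and Simpson \cite{BHS}. Reduction to two resonant modes is the method of Kappeler and Mityagin for Hill operators \cite{KM}; see \cite{NS} for a Lyapunov--Schmidt approach to modulational instability. Rescaling the translation mode by the Floquet exponent is a standard device \cite{JZB,JNRZ,ARS}, which $T$ carries out on the whole line. The three adjoint eigenfunctions correspond to Whitham's conservation laws for wave number, mass and momentum. We do not discuss the finer modulation asymptotics of \cite{Ro}.

\subsection*{Main results}

In the frame of the wave the linearized equation is $\p_tu=\cL u$, with $\cL u=-\p_x(\p_x^2u+(f'(\uu)-c)u)$. Multiplicities below are algebraic and are counted at a fixed Floquet exponent (see Section~\ref{s:pre}). Following \cite{ARS}, the wave is \emph{dispersively spectrally stable} if:
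\begin{enumerate}
\item[(D1)] the spectrum of $\cL$ on $L^2(\R)$ is purely imaginary;
\item[(D2)] nonzero Floquet eigenvalues are simple, and have nonzero second derivative with respect to the Floquet exponent;
\item[(D3)] the eigenvalue $0$ occurs only at Floquet exponent $0$, with multiplicity three, and the three spectral curves have there distinct first derivatives and nonzero third derivatives.
\end{enumerate}
The wave is \emph{spectrally unstable} if (D1) fails.

\begin{thm}[Spectral stability]\label{thm1}
Let $(\uu_0,c_0)\in\R^2$ be such that $f'(\uu_0)-c_0>0$, and let
\[
\Delta_{BF}:=f''(\uu_0)^2-3f'''(\uu_0)(f'(\uu_0)-c_0).
\]
Periodic waves for which $\|\uu-\uu_0\|_{L^\infty}+|c-c_0|$ is small enough are spectrally unstable if $\Delta_{BF}<0$, and dispersively spectrally stable if $\Delta_{BF}>0$.
\end{thm}

For a function space $X$ on $\R$, the space-modulated norm of \cite{Ro} is the seminorm
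\[
N_X(u):=\inf\{\|w\|_X+\|\p_x\psi\|_X\ ;\ u=w+\psi\uu'\}.
\]
By the usual energy estimates, $\cL$ generates a group $S(t)$ on each $H^s(\R)$. Since $\cL(\psi\uu')=-\p_x(\psi''\uu'+2\psi'\uu'')$, we have $\|\cL u_0\|_{H^{s-3}}\lesssim N_{H^s}(u_0)$. The solution issued from any $u_0$ with $N_{H^s}(u_0)<\infty$ is therefore given by
\begin{equation}\label{ext}
S(t)u_0=u_0+\int_0^tS(t')\cL u_0\dd t'.
\end{equation}

\begin{thm}[Linear stability]\label{thm2}
Consider a dispersively spectrally stable wave, of any amplitude. There are constants $C_s$, $s\in\R$, and $C$ such that, for all $t\in\R$ and all $u_0$,
\begin{align}
N_{H^s}(S(t)u_0)&\le C_s\,N_{H^s}(u_0),\label{bounded}\\
N_{L^\infty}(S(t)u_0)&\le C\,(1+|t|)^{-1/3}N_{L^1\cap H^1}(u_0).\label{decay}
\end{align}
\end{thm}

Section~\ref{s:pre} fixes notation and localizes the spectrum. Theorems~\ref{thm1} and~\ref{thm2} are then proved, independently of each other, in Sections~\ref{s:spec} and~\ref{s:lin}.

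\section{Preliminaries}\label{s:pre}

We write $\T=\R/2\pi\Z$, $e_n(x)=e^{inx}$, $D=-i\p_x$ and $\jap\zeta=(1+|\zeta|^2)^{1/2}$. The scalar product $(\cdot,\cdot)$ of $L^2(\T)$ is antilinear in its first argument and makes $(e_n)$ orthonormal. A periodic function $\phi$ is identified with its sequence of Fourier coefficients $\phi_n=(e_n,\phi)$, and an operator with its matrix.

\subsection*{Wave profiles and small-amplitude limit}

The profile solves $\uu''+f(\uu)-c\uu=\mathrm{const}$. It is thus symmetric about each of its critical points, and consecutive critical points are half a minimal period apart. We translate it so that it is even, denote its minimal period by $2\pi/k$, and set
\[
U(x):=\uu(x/k),\qquad V:=k^{-2}(f'(U)-c),\qquad W:=V-1,\qquad \eps:=\sum_n|W_n|.
\]
The coefficients $V_n=V_{-n}$ are real and decay rapidly.

In the next lemma and in Section~\ref{s:spec}, the symbols $o$ and $O$ refer to the limit $\|\uu-\uu_0\|_{L^\infty}+|c-c_0|\to0$ and are uniform in all other variables. We let $k_0=(f'(\uu_0)-c_0)^{1/2}$, $f_2=f''(\uu_0)$ and $f_3=f'''(\uu_0)$.

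\begin{lem}\label{l:small}
In this limit $\eps=o(1)$, the number $\delta:=2U_1$ is nonzero, and
\[
V_1=\Big(\frac{f_2}{2k_0^2}+o(1)\Big)\delta,\qquad
V_2=\Big(\frac{f_2^2}{24k_0^4}+\frac{f_3}{8k_0^2}+o(1)\Big)\delta^2,\qquad
\sum_{|n|\ge2}|V_n|=O(\delta^2).
\]
\end{lem}

\begin{proof}
The function $\uu'$ solves $y''+(f'(\uu)-c)y=0$ and its zeros are $\pi/k$ apart, so $k=k_0+o(1)$ by Sturm's comparison theorem. Let $\bar U$ be the mean of $U$, $v=U-\bar U$ and $\eta=\|v\|_{L^\infty}$. Then
\[
k^2v''+(f'(\bar U)-c)v+\tfrac12f''(\bar U)v^2=\mathrm{const}+O(\eta^3)\quad\text{in }L^\infty.
\]
On the modes $|n|\ge2$ the linear part has symbol $-k_0^2(n^2-1)(1+o(1))$. Hence $v=\delta\cos x+O(\eta^2)$ in $H^2$, and $|\delta|$ is comparable to $\eta$. The mode $n=2$ then gives $3k_0^2v_2=f_2\delta^2/8+o(\delta^2)$. It remains to insert this into
\[
k^2V=f'(\bar U)-c+f''(\bar U)v+\tfrac12f'''(\bar U)v^2+O(\delta^3)\quad\text{in }H^1,
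\]
and to recall that the $H^1$ norm controls the $\ell^1$ norm of the Fourier coefficients.
\end{proof}

\subsection*{Linearization and Bloch symbols}

We rescale space by $k$ and time by $k^3$, which only changes the constants in Theorem~\ref{thm2}. Then $\cL=iD(D^2-V)$. For $\zeta\in\C$ define, on $L^2(\T)$,
\[
H_\zeta:=(D+\zeta)^2-V,\qquad A_\zeta:=(D+\zeta)H_\zeta.
\]
The operator $A_\zeta$ has domain $H^3(\T)$ and compact resolvent, and $A_\zeta(e_n\phi)=e_nA_{\zeta+n}\phi$. The matrix $H_\zeta$ is equal to its transpose, and $A_\zeta$ is a real matrix when $\zeta$ is real. Differentiating the profile equation gives $H_0U'=0$.

Let $\cI=[-\frac12,\frac12]$ and $\hat u(\zeta)=\frac1{2\pi}\int e^{-i\zeta x}u\dd x$. The Bloch transform of $u\in L^2(\R)$ is $\check u(\xi)=\sum_n\hat u(n+\xi)e_n$, where $\xi\in\cI$ is the Floquet exponent. In these variables $\cL$ acts as $iA_\xi$, the group $S(t)$ acts as $e^{itA_\xi}$, and the spectrum of $\cL$ is the union of the spectra of the $iA_\xi$, $\xi\in\cI$ (see e.g.\ \cite{Ga}). Thus (D1)--(D3) are statements about the eigenvalues of $A_\xi$, and (D1) says that these are real.

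We shall use two textbook results.
\begin{enumerate}
\item[(P)] \emph{Perturbation theory} \cite[Chapters II and VII]{Ka}. Consider a smooth (resp.\ holomorphic) family of bounded maps $H^3(\T)\to L^2(\T)$ with compact resolvents. As long as a contour avoids the spectrum, the associated Riesz projection is smooth (resp.\ holomorphic) and has constant rank. In particular, simple eigenvalues and their projections have the same regularity as the family. The same holds for matrices.
\item[(C)] \emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{St}. If $q\in\{2,3\}$ and $\Phi$ is real and smooth with $|\Phi^{(q)}|\ge\lambda>0$ on a bounded interval, then $|\int e^{i\Phi}a|\le C\lambda^{-1/q}(\|a\|_{L^\infty}+\|a'\|_{L^1})$ on this interval, with an absolute constant $C$.
\end{enumerate}

\subsection*{Elementary spectral considerations}

Here the amplitude is arbitrary. With $\Omega(\zeta):=\zeta^3-\zeta$, the equation $A_\zeta\phi=\omega\phi$ reads
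\begin{equation}\label{rows}
(\Omega(\zeta+j)-\omega)\phi_j=(\zeta+j)(W\phi)_j,\qquad j\in\Z.
\end{equation}
Introduce the Gershgorin discs $\cD(\zeta):=\{\omega\in\C\,;\,|\omega-\Omega(\zeta)|\le\eps|\zeta|\}$.

\begin{lem}\label{l:gersh}
If $A_\zeta\phi=\omega\phi$ with $\phi\ne0$, then $\omega\in\cD(\zeta+j)$ for every $j$ at which $|\phi_j|$ is maximal. If a union of $m$ of the discs $\cD(\zeta+j)$, $j\in\Z$, is disjoint from all the others, it contains exactly $m$ eigenvalues of $A_\zeta$, counted with multiplicity.
\end{lem}

\begin{proof}
The first claim follows from \eqref{rows} and $|(W\phi)_j|\le\eps\max_l|\phi_l|$. For the second, surround the union by a contour that separates it from the other discs, which tend to infinity. Replace $W$ by $\lambda W$, $0\le\lambda\le1$. By the first claim no eigenvalue meets the contour, so by (P) the count is the same as for $\lambda=0$.
\end{proof}

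For $j\in\Z\setminus\{0\}$ we have
\[
\Omega(\zeta+j)-\Omega(\zeta)=j\big(3(\zeta+j/2)^2+j^2/4-1\big).
\]
In the strip $|\operatorname{Im}\zeta|\le\frac12$, the last factor can vanish only at $\zeta\in\{0,\pm1\}$, and it is comparable to $|\zeta|^2+j^2$ when this quantity is large. Hence there is an absolute constant $\kappa>0$ such that $|\Omega(\zeta+j)-\Omega(\zeta)|\ge\kappa|j|(|\zeta|^2+j^2)$ on
\[
\Sigma:=\{\zeta\,;\ |\operatorname{Im}\zeta|<\tfrac12,\ \operatorname{dist}(\zeta,\{0,\pm1\})>\tfrac1{40}\}.
\]

\begin{lem}\label{l:isolated}
Let $\zeta\in\Sigma$ satisfy $6\eps<\kappa\jap\zeta$. Then
\begin{equation}\label{gap}
\operatorname{dist}(\cD(\zeta),\cD(\zeta+j))\ge\tfrac\kappa2|j|(|\zeta|^2+j^2),\qquad j\neq0.
\end{equation}
The disc $\cD(\zeta)$ contains exactly one eigenvalue $\omega(\zeta)$ of $A_\zeta$. It is simple, holomorphic in $\zeta$, and real when $\zeta$ is real.
\end{lem}

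\begin{proof}
The two radii add up to at most $\eps(2|\zeta|+|j|)\le\frac\kappa2(|\zeta|^2+j^2)$, whence \eqref{gap}. Now apply Lemma~\ref{l:gersh} and (P). For real $\zeta$, both the disc and the spectrum are invariant under complex conjugation.
\end{proof}

\section{Spectral stability -- proof of Theorem \ref{thm1}}\label{s:spec}

\subsection*{Away from the origin}

Since $\eps=o(1)$, Lemma~\ref{l:isolated} applies on all of $\Sigma$. Let $\zeta$ be real and at distance at least $\frac1{20}$ from $\{0,\pm1\}$. The bound $|\omega-\Omega|\le\eps|\zeta|$ and Cauchy's estimates give
\[
|\omega(\zeta)|\ge|\zeta|(|\zeta^2-1|-\eps)>0,\qquad \omega''(\zeta)=6\zeta+O(\eps|\zeta|)\ne0.
\]
So the eigenvalues $\omega(n+\xi)$ of $A_\xi$ obtained in this way are nonzero and satisfy (D1) and (D2). There remain only those in the discs $\cD(n+\xi)$ with $|n|\le1$ and $|\xi|<\frac1{20}$.

For complex $|\xi|\le\frac1{10}$, these three discs lie in $\{|\omega|<1\}$, and all the others lie in $\{|\omega|>1\}$. Hence $A_\xi$ has exactly three eigenvalues in the unit disc. Their sum $\tau(\xi)$ is holomorphic by (P). It is odd, because $x\mapsto-x$ conjugates $A_\xi$ to $-A_{-\xi}$. Applying Lemma~\ref{l:gersh} to each connected component of the union of the three discs, we find
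\begin{equation}\label{trace}
\tau(\xi)=\sum_{|n|\le1}\Omega(n+\xi)+O(\eps)=3\xi+3\xi^3+o(1).
\end{equation}

\subsection*{Reduction to two modes}

We look for eigenvalues $\xi\sigma$ with $|\sigma-2|\le1$ and $|\xi|\le\frac1{10}$. For $\xi\neq0$ we may write $A_\xi-\xi\sigma=(D+\xi)M$, where
\[
M(\sigma,\xi):=\operatorname{diag}(d_n)-W,\qquad d_n:=(n+\xi)^2-1-\frac{\sigma\xi}{n+\xi}.
\]
As $d_0=\xi^2-1-\sigma$, the matrix $M$ is holomorphic also at $\xi=0$. For $n\ne\pm1$ we have $|d_n|\ge1$, so the block of $M$ on these modes is invertible on $\ell^2$, with inverse $\operatorname{diag}(1/d_n)+O(\eps)$. Therefore $M$ has a kernel if and only if its Schur complement on the modes $e_1,e_{-1}$ is singular. Since $M$ is symmetric and invariant under $(n,\xi)\mapsto(-n,-\xi)$, this complement has the form
\[
\begin{pmatrix}a(\sigma,\xi)&b(\sigma,\xi)\\ b(\sigma,\xi)&a(\sigma,-\xi)\end{pmatrix},\qquad b\text{ even in }\xi.
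\]
The functions $a=d_1+o(1)$ and $b=o(1)$ are holomorphic, and real for real arguments.

Since $U'$ has mean zero, $M(\sigma,0)U'=H_0U'=0$ for every $\sigma$. The components of $U'$ on $e_1,e_{-1}$ form a nonzero multiple of $(1,-1)$, so $a(\sigma,0)=b(\sigma,0)$. We may thus write
\[
a(\sigma,\pm\xi)=b+zg\pm\xi h,\qquad z:=\xi^2,
\]
with $g$ and $h$ holomorphic in $(\sigma,z)$. The determinant then equals $-zF$, where
\begin{equation}\label{F}
F(\sigma,z):=h^2-2gb-zg^2.
\end{equation}
Division by $\xi$ preserves $o(1)$ bounds on holomorphic functions, by the maximum principle. The expression of $d_1$ therefore yields
\[
g=1+\frac\sigma{1-z}+o(1),\qquad h=2-\frac\sigma{1-z}+o(1),\qquad F=\frac{(\sigma-2-z)^2-9z}{1-z}+o(1).
\]
By Rouch\'e's theorem, $F(\cdot,z)$ has exactly two zeros in $|\sigma-2|<\frac12$. Their symmetric functions are given by contour integrals, so these zeros are
\begin{equation}\label{roots}
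\sigma_\pm=m(z)\pm\sqrt{\Delta(z)},\qquad m=2+z+o(1),\qquad\Delta=9z+o(1),
\end{equation}
with $m$ and $\Delta$ holomorphic for $|z|<\frac1{100}$ and real for $z\ge0$. For $\xi\ne0$, the numbers $\xi\sigma_\pm(\xi^2)$ are eigenvalues of $A_\xi$ in the unit disc.

\subsection*{The Benjamin--Feir index}

We claim that \emph{if $\Delta_{BF}\ne0$, then $\Delta(0)$ is nonzero and has the sign of $\Delta_{BF}$.}

Up to $O(\delta^2)$, Lemma~\ref{l:small} shows that $e_1$ is coupled only to $e_0$ and $e_2$, and $e_{-1}$ only to $e_0$ and $e_{-2}$, with coefficient $-V_1$. Hence
\[
b(\sigma,0)=-V_2-\frac{V_1^2}{d_0}+o(\delta^2)=\delta^2(\beta(\sigma)+o(1)),\qquad
\beta(\sigma):=\frac{f_2^2}{4k_0^4(1+\sigma)}-\frac{f_2^2}{24k_0^4}-\frac{f_3}{8k_0^2}.
\]
Now $\beta(2)=\Delta_{BF}/(24k_0^4)$. Fix $\rho\in(0,\frac12)$ such that $\beta$ does not vanish on $[2-\rho,2+\rho]$. On this interval, for $z=0$ and small waves, we have $F=h^2-2gb$, the function $g$ is positive, and $b$ has the sign of $\Delta_{BF}$.

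If $\Delta_{BF}<0$, then $F(\cdot,0)>0$ on the interval. As its two zeros tend to $2$, they are not real, and $\Delta(0)<0$. If $\Delta_{BF}>0$, then $F(\cdot,0)$ is negative at a point of the interval where $h(\cdot,0)=2-\sigma+o(1)$ vanishes, and equals $\rho^2+o(1)$ at both endpoints. Its zeros are then real and distinct, and $\Delta(0)>0$. This proves the claim.

\subsection*{Proof of Theorem~\ref{thm1}}

If $\Delta_{BF}<0$, then $\xi\sigma_\pm(\xi^2)$ is not real for small real $\xi\ne0$, and the wave is spectrally unstable.

Assume $\Delta_{BF}>0$ and let $0\le z\le\frac1{400}$. By Cauchy's estimates, \eqref{roots} may be differentiated in this range. So $\Delta'=9+o(1)$ and $\Delta''=o(1)$, and, since $\Delta(0)>0$,
\begin{equation}\label{lower}
0<\Delta<1,\qquad\Delta\ge(9+o(1))z.
\end{equation}
For $\xi\neq0$, the eigenvalues $\xi\sigma_\pm$ are real and distinct. By \eqref{trace}, the third eigenvalue in the unit disc is $\xi\sigma_0(z)$, where
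\[
\sigma_0(z):=\tau(\xi)/\xi-2m(z)=-1+z+o(1)
\]
is holomorphic in $z$ and real for $z\geq0$. The numbers $\sigma_0,\sigma_+,\sigma_-$ are real, distinct and nonzero, also at $z=0$. Thus the three eigenvalues are simple and nonzero for $\xi\ne0$, and they meet at $0$ for $\xi=0$, with distinct slopes.

It remains to check the higher derivatives. The second derivative of $\xi\mapsto\xi\sigma(\xi^2)$ is $\xi\,(6\sigma'+4z\sigma'')$, so it suffices to show that $6\sigma'+4z\sigma''$ does not vanish. Its value at $z=0$ is the third derivative at $\xi=0$. For $\sigma_0$ this quantity is $6+o(1)$. For $\sigma_\pm$ it is
\[
6+o(1)\pm\frac1{\sqrt\Delta}\Big(3\Delta'+2z\Delta''-\frac{z\Delta'^2}{\Delta}\Big).
\]
By \eqref{lower} the parenthesis is at least $27-9+o(1)$, so the whole expression has modulus at least $12+o(1)$. This proves (D1)--(D3).\qed

\section{Linear stability -- proof of Theorem \ref{thm2}}\label{s:lin}

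We now fix a dispersively spectrally stable wave. Constants may depend on it.

\subsection*{The space-modulated norm}

Let $p=U'/\|U'\|_{L^2(\T)}$. Up to equivalence of norms, we may use $p$ in place of $U'$ in the definition of $N_X$. Choose $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. For a tempered distribution $u$ on $\R$, set
\[
\Psi u:=\chi(D)(pu),\qquad Tu:=u+p\,(\p_x-1)\Psi u.
\]
Set also $\theta(\xi):=1-\chi(\xi)+i\xi\chi(\xi)$. This function vanishes only at $0$, near which it equals $i\xi$. Thus $\xi/\theta$ is smooth.

\begin{lem}\label{l:norm}
Let $X$ be $H^s$, $L^\infty$ or $L^1\cap H^1$. Then $\|Tu\|_X\lesssim N_X(u)\lesssim\|Tu\|_X$.
\end{lem}

\begin{proof}
Multiplication by $p$ is bounded on $X$. So are Fourier multipliers with symbol in $H^1(\R)$, since their kernels are integrable. Hence $T$ is bounded on $X$. As $p^2$ has mean one,
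\begin{equation}\label{lowpass}
\Psi(p\varphi)=\chi(D)\varphi\qquad\text{whenever }\operatorname{supp}\hat\varphi\subset(-\tfrac12,\tfrac12).
\end{equation}

Given $u$, let $\psi=\Psi u$, so that $u=(Tu-p\psi')+\psi p$. By \eqref{lowpass}, $\Psi Tu=\theta(D)\psi$. Hence $\psi'$ is the image of $pTu$ by the multiplier with symbol $i\xi\chi/\theta\in C_c^\infty$. This gives $N_X(u)\lesssim\|Tu\|_X$.

Conversely, let $u=w+\psi p$ and $\psi_0=\chi(2D)\psi$. By \eqref{lowpass}, $T(\psi_0p)=\psi_0'p$. Moreover $\psi-\psi_0$ is the image of $\psi'$ by the multiplier with symbol $(1-\chi(2\xi))/(i\xi)\in H^1$. Hence $\|Tu\|_X\lesssim\|w\|_X+\|\psi'\|_X$.
\end{proof}

Let $P$ be the orthogonal projection of $L^2(\T)$ onto $\C p$, and $Q=\mathrm{Id}-P$. Since $\widehat{\Psi u}(\xi)=\chi(\xi)(p,\check u(\xi))$, the operator $T$ acts in Bloch variables as
\[
T_\xi=Q+\theta(\xi)P,
\]
which is invertible for $\xi\ne0$.

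\subsection*{Bounded eigenvalues}

\begin{lem}\label{l:low}
Let $\xi_0\in\cI$. The eigenvalues of $A_\xi$ issued from any given eigenvalue of $A_{\xi_0}$ are smooth functions of $\xi$ near $\xi_0$. If $\pi(\xi)$, $\xi\ne0$, is the eigenprojection of one of them, then $T_\xi\pi(\xi)T_\xi^{-1}$ extends smoothly near $\xi_0$, as a family of bounded maps $H^{-r}(\T)\to H^r(\T)$, for every $r\in\N$.
\end{lem}

\begin{proof}
From $H_0p=0$ we get $A_\xi p=\xi(D+\xi)(2D+\xi)p$. Therefore
\[
B_\xi:=T_\xi A_\xi T_\xi^{-1}=T_\xi\Big(A_\xi Q+\frac{\xi}{\theta(\xi)}(D+\xi)(2D+\xi)P\Big)
\]
extends smoothly to $\cI$, and holomorphically near $0$. It differs from $A_\xi$ by a smoothing operator of finite rank. As $A_\xi$ and $B_\xi$ are similar for $\xi\neq0$, (P) applied to small circles shows that $A_0$ and $B_0$ also have the same eigenvalues, with the same algebraic multiplicities. By (D2) and (P), nonzero eigenvalues of $B_{\xi_0}$ continue smoothly, together with their projections.

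By (D3), the only other case is the triple eigenvalue $0$ of
\[
B_0=Q\,(A_0Q-2iD^2P).
\]
The range of $B_0$ is orthogonal to $p$, because of the factor $Q$. It is also orthogonal to $1$ and $U$. Indeed these two functions are annihilated by $A_0^*=H_0D$ and, being even, are orthogonal to $p$ and $D^2p$. Since $1,U,p$ are linearly independent, $\dim\ker B_0=\dim\ker B_0^*\ge3$. Hence $B_0$ vanishes on the three-dimensional spectral subspace associated with $0$.

In a holomorphic basis of the corresponding spectral subspace of $B_\xi$, the matrix of $B_\xi$ is thus $\xi G(\xi)$, with $G$ holomorphic. The eigenvalues of $G(0)$ are the slopes of the three spectral curves, which are distinct by (D3). So the eigenvalues and eigenprojections of $G(\xi)$ are holomorphic near $0$.

In all cases we obtain a smooth eigenvalue $\omega$ of $B_\xi$ and a smooth projection $\tilde\pi$ on $L^2(\T)$, equal to $T_\xi\pi T_\xi^{-1}$ for $\xi\ne0$. By (D1) and ellipticity, $(B_\xi-i)^{-1}$ is a smooth family of maps $H^s\to H^{s+3}$ for every $s$. We conclude from $\tilde\pi=(\omega-i)^{2r}(B_\xi-i)^{-r}\tilde\pi(B_\xi-i)^{-r}$.
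\end{proof}

\subsection*{Large eigenvalues}

For sequences we write $\ell\cdot\phi=\sum_j\ell_j\phi_j$.

\begin{lem}\label{l:high}
Let $J\in\N$ be large. For $|\operatorname{Re}\zeta|>J-1$ and $|\operatorname{Im}\zeta|<\frac12$, the eigenprojection associated with $\omega(\zeta)$ is $u\mapsto(\ell(\zeta)\cdot u)\,\phi(\zeta)$, where $\phi$ and $\ell$ are holomorphic and, for every $r\in\N$,
\begin{equation}\label{eigvec}
|\phi_j(\zeta)-\delta_{j0}|+|\ell_j(\zeta)-\delta_{j0}|\le C_r|\zeta|^{-1}\jap j^{-r}.
\end{equation}
Moreover $|\omega''(\zeta)|\ge|\zeta|$ for real $\zeta$ with $|\zeta|\ge J-\frac12$.
\end{lem}

\begin{proof}
For $J$ large, Lemma~\ref{l:isolated} applies and $\omega=\omega(\zeta)\ne0$. Since $\omega$ lies in no disc other than $\cD(\zeta)$, Lemma~\ref{l:gersh} allows us to normalize the eigenvector by $\phi_0=1$, and then $|\phi_j|\le1$ for all $j$. With this normalization $\phi$ is holomorphic.

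Let $y=\omega^{-1}H_\zeta\phi$. Then $\phi=(D+\zeta)y$ and $H_\zeta(D+\zeta)y=\omega y$. Thus $y$ is an eigenvector of the transpose of $A_\zeta$, and
\[
\phi_j=(\zeta+j)y_j,\qquad(\Omega(\zeta+j)-\omega)y_j=(W\phi)_j.
\]
In particular $\zeta y_0=1$ and, by \eqref{gap},
\[
|\phi_j|+|\zeta y_j|\le\frac{C}{|\zeta|\,|j|}\,|(W\phi)_j|,\qquad j\ne0.
\]
Convolution with the rapidly decaying sequence $W$ preserves bounds of the form $O(\jap j^{-r})$. Starting from $|\phi_j|\le1$, induction on $r$ gives \eqref{eigvec} for $\phi$ and $\zeta y$. Hence $\zeta y\cdot\phi=1+O(|\zeta|^{-2})$, and $\ell=\zeta y/(\zeta y\cdot\phi)$ has the required properties.

Finally, \eqref{rows} for $j=0$ gives $\omega=\Omega(\zeta)-\zeta(W\phi)_0=\zeta^3-V_0\zeta+O(1)$. By Cauchy's estimates, $\omega''=6\zeta+O(1)$ on the real axis.
\end{proof}

\subsection*{The conjugated group}

\begin{prop}\label{p:expansion}
For $J$ large, the eigenvalues of $A_\xi$ can be labelled as smooth functions $\omega_n:\cI\to\R$, $n\in\Z$, with $\omega_n(\xi)=\omega(n+\xi)$ for $|n|\ge J$. For $\xi\ne0$, their eigenprojections $\pi_n(\xi)$ sum strongly to the identity on $L^2(\T)$, and
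\[
\big(e_{n+j},\,T_\xi\pi_n(\xi)T_\xi^{-1}e_{n+l}\big)=\mathbf 1_{|n|\ge J}\,\delta_{j0}\delta_{l0}+R^n_{jl}(\xi),
\]
where, for every $r\in\N$,
\begin{equation}\label{R}
\|R^n_{jl}\|_{C^1(\cI)}\le C_r\jap n^{-1}\jap j^{-r}\jap l^{-r}.
\end{equation}
\end{prop}

\begin{proof}
The discs $\cD(n+\xi)$ with $|n|\ge J$ are isolated, so the others contain $2J-1$ eigenvalues. These are simple for $\xi\neq0$. The local branches of Lemma~\ref{l:low} therefore patch together on $\cI$. We label them by $|n|<J$ in any order, and \eqref{R} for these $n$ follows from Lemma~\ref{l:low}.

For $|n|\ge J$ we have $\pi_nu=(\ell^n\cdot u)\phi^n$, where $\phi^n_{n+j}(\xi)=\phi_j(n+\xi)$ and $\ell^n_{n+j}(\xi)=\ell_j(n+\xi)$. Then $T_\xi\pi_nT_\xi^{-1}u=(\tilde\ell^n\cdot u)\tilde\phi^n$, with
\[
\tilde\phi^n=\phi^n+(\theta-1)(p,\phi^n)\,p,\qquad
\tilde\ell^n\cdot u=\ell^n\cdot u+\Big(\frac\xi\theta-\xi\Big)\frac{\ell^n\cdot p}{\xi}\,(p,u).
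\]
By \eqref{eigvec}, the scalars $(p,\phi^n)$ and $\ell^n\cdot p$ are holomorphic and $O(|n|^{-r})$, for every $r$, on a fixed complex neighborhood of $\cI$. The second vanishes at $\xi=0$, because $A_0p=0$ and $\omega_n(0)\ne0$. Hence $(\ell^n\cdot p)/\xi$ is also holomorphic and $O(|n|^{-r})$. Using Cauchy's estimates and $\jap j\lesssim\jap n\jap{n+j}$, we get
\[
\|\tilde\phi^n_{n+j}-\delta_{j0}\|_{C^1(\cI)}+\|\tilde\ell^n_{n+j}-\delta_{j0}\|_{C^1(\cI)}\le C_r|n|^{-1}\jap j^{-r},
\]
which implies \eqref{R}.

Completeness follows from Bari's classical argument. For $J$ large, \eqref{eigvec} gives $\sum_{|n|\ge J}\|\phi^n-e_n\|_{L^2}^2<1$. So the linear map that sends $e_n$ to $\phi^n$ for $|n|\ge J$, and fixes the other $e_n$, is an isomorphism of $L^2(\T)$. Thus $(\phi^n)_{|n|\ge J}$ is a Riesz basis of a closed subspace $Y$ of codimension $2J-1$. The projection $\sum_{|n|<J}\pi_n$ has rank $2J-1$ and vanishes on $Y$, so its kernel is $Y$. Hence $\sum_n\pi_n=\mathrm{Id}$ strongly.
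\end{proof}

\subsection*{Proof of Theorem~\ref{thm2}}

Define symbols almost everywhere on $\R$ by
\[
\mu_{jl}(t,n+\xi):=e^{it\omega_n(\xi)}\big(\mathbf 1_{|n|\ge J}\,\delta_{j0}\delta_{l0}+R^n_{jl}(\xi)\big),\qquad n\in\Z,\ \xi\in\cI,
\]
and let
\begin{equation}\label{series}
\widetilde S(t):=\sum_{j,l\in\Z}e^{ijx}\,\mu_{jl}(t,D)\,e^{-ilx}.
\end{equation}
By \eqref{R}, $|\mu_{jl}|\le C_r\jap j^{-r}\jap l^{-r}$. Multiplication by $e^{ijx}$ has norm $O(\jap j^{|s|})$ on $H^s(\R)$. The series therefore converges absolutely in operator norm, and $\widetilde S(t)$ is bounded on $H^s(\R)$ uniformly in $t$.

By Proposition~\ref{p:expansion}, $\widetilde S(t)$ acts in Bloch variables as $\sum_ne^{it\omega_n}T_\xi\pi_nT_\xi^{-1}=T_\xi e^{itA_\xi}T_\xi^{-1}$. Hence
\begin{equation}\label{intertwine}
TS(t)u_0=\widetilde S(t)Tu_0
\end{equation}
for Schwartz functions $u_0$. These are dense for $N_{H^s}$, since their derivatives are dense in $H^s(\R)$. By \eqref{ext} and Lemma~\ref{l:norm}, both sides of \eqref{intertwine} are bounded in $H^{s-3}$ by a multiple of $N_{H^s}(u_0)$, for fixed $t$. So \eqref{intertwine} holds whenever $N_{H^s}(u_0)<\infty$, and \eqref{bounded} follows from Lemma~\ref{l:norm}.

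For $|t|\le1$, \eqref{decay} follows from \eqref{bounded} and the embedding $H^1\subset L^\infty$. Let $|t|\ge1$. We claim that, uniformly in $x\in\R$ and in the integer $K\ge J$,
\begin{equation}\label{kernel}
\Big|\int_{|\zeta|\le K+1/2}e^{ix\zeta}\mu_{jl}(t,\zeta)\dd\zeta\Big|\le C|t|^{-1/3}\jap j^{-2}\jap l^{-2}.
\end{equation}
The integral has three kinds of contributions, to each of which we apply (C).
\begin{enumerate}
\item The term $\delta_{j0}\delta_{l0}\,e^{it\omega(\zeta)}$ is integrated over the two intervals $J-\frac12\le|\zeta|\le K+\frac12$, where $|\omega''|\ge1$. It contributes $O(|t|^{-1/2})\delta_{j0}\delta_{l0}$, whatever their length.
\item For $|n|\ge J$ we have $|\omega_n''|\ge|n|/2$. By \eqref{R}, the term $R^n_{jl}$ contributes $O(|n|^{-3/2}|t|^{-1/2}\jap j^{-2}\jap l^{-2})$, which is summable in $n$.
\item For each of the finitely many $|n|<J$, (D2) and (D3) show that $\omega_n''$ and $\omega_n'''$ have no common zero. So $\cI$ splits into finitely many intervals, on each of which one of them is bounded away from zero. The term $R^n_{jl}$ contributes $O(|t|^{-1/3}\jap j^{-2}\jap l^{-2})$.
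\end{enumerate}
This proves \eqref{kernel}. Letting $K\to\infty$, we get $\|\mu_{jl}(t,D)u\|_{L^\infty}\le C|t|^{-1/3}\jap j^{-2}\jap l^{-2}\|u\|_{L^1}$ for $u\in L^1\cap H^1$. Summing in \eqref{series} and using \eqref{intertwine} and Lemma~\ref{l:norm}, we conclude that
\[
N_{L^\infty}(S(t)u_0)\lesssim\|\widetilde S(t)Tu_0\|_{L^\infty}\lesssim|t|^{-1/3}\|Tu_0\|_{L^1}\lesssim|t|^{-1/3}N_{L^1\cap H^1}(u_0).
\]
This proves \eqref{decay}.\qed

\end{document}
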